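\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks]{hyperref}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\frakp}{\mathfrak{p}}
\newcommand{\frakF}{\mathfrak{F}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\calY}{\mathcal{Y}}
\newcommand{\fnm}{\frakF_N^{min}}
\newcommand{\om}{\overline{\omega}}
\newcommand{\Gt}{\widetilde{\Gamma}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\av}{av}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{coro}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
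\begin{document}

\title[Fermat curves and their dualizing sheaves]{A short construction of the minimal
regular model of a Fermat curve and a formula for the self-intersection of its dualizing
sheaf}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $N$ be odd, squarefree and composite. We give short proofs of the theorems of Curilla
and M\"uller on the minimal regular model of the Fermat curve of exponent $N$ over
$\ZZ[\zeta_N]$ and on the arithmetic self-intersection of its dualizing sheaf. The method
also shows that this number is asymptotic to $2N^2\varphi(N)\log N$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Throughout, $N$ is an odd squarefree composite positive integer and
\[
  F_N: X^N+Y^N=Z^N
\]
is the Fermat curve of exponent $N$ over $\QQ(\zeta_N)$. Its genus is $g=(N-1)(N-2)/2$, so
that $2g-2=N(N-3)$.

The plane model of a Fermat curve is not even normal above the primes dividing the
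exponent. For prime exponent, McCallum~\cite{Mc} found the minimal regular model over the
cyclotomic integers; Dokchitser~\cite{Do} later treated these curves over $\ZZ_p$ using
Newton polygons. The minimal regular model $\fnm$ of $F_N$ over $\ZZ[\zeta_N]$ was
determined by Curilla and M\"uller~\cite[Theorem~3.13, Corollary~4.2]{CM}, see
also~\cite{Cu}. They follow the Fermat equation through a tower of blow-ups, test
normality and regularity chart by chart, and deduce transversality from a genus count.

In Part~I we reprove their result (Theorem~\ref{thm:local} and
Corollary~\ref{coro:global}). The blow-ups are those of~\cite{Mc,CM}, but the Fermat
equation is needed only for the first one. After it, a suitable choice of parameters puts
every singularity in the form $\pi v=t^e$. The components, their multiplicities and their
transversality then all come from the classical resolution of this singularity.

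Part~II concerns the arithmetic self-intersection $\om^2$ of the relative dualizing sheaf
of $\fnm$ over $\ZZ[\zeta_N]$, equipped with the Arakelov metric. Upper and lower bounds
for this invariant are of interest for the effective Mordell and Bogomolov problems,
respectively. For the modular curves $X_0(N)$ its asymptotics are known, see~\cite{AU,MU}
and, for lower order terms,~\cite{JKSS}. Javanpeykar~\cite{Ja} gave general bounds in
terms of the Belyi degree. Fermat curves of prime exponent are treated in~\cite{Ku,CK,KM}.
For $F_N$, Curilla and M\"uller~\cite[Theorems~1.1 and~1.2]{CM} proved
\begin{equation}\label{eq:CM}
  \frac{\varphi(N)\log N}{5N^2}<\om^2\le(2g-2)\kappa\varphi(N)\log N
  +O\bigl(g\varphi(N)\log\log N\bigr)
\end{equation}
with an unspecified absolute constant $\kappa$. Their upper bound rests on a theorem of
K\"uhn~\cite{Ku}, which uses sup-norm estimates for automorphic forms and intersection
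theory for singular metrics. Their lower bound rests on a theorem of K\"uhn and
M\"uller~\cite{KM}, which uses arithmetic ampleness and requires a vertical $\QQ$-divisor
for every component of every bad fiber. Recently Wilms~\cite{Wi} bounded the admissible
self-intersection of any curve from below by way of the Zhang--Kawazumi invariant; for
$F_N$ his bound has order $g\varphi(N)$.

We use none of these results and prove the following stronger forms of the two
inequalities in~\eqref{eq:CM}.

\begin{thm}\label{thm:upper}
We have
\[
  \om^2<(2g-2)\varphi(N)\Bigl(2\log N+3\sum_{p\mid N}\frac{\log p}{p-1}\Bigr).
\]
In particular, the upper bound in~\eqref{eq:CM} holds with $\kappa=2$.
\end{thm}

\begin{thm}\label{thm:lower}
We have
\[
  \om^2>\tfrac12(N-2)(N-3)\,\varphi(N)\log N .
\]
\end{thm}

Both follow from one identity, Theorem~\ref{thm:formula}, which expresses $\om^2$ through
the logarithmic energy of an explicit probability measure on $\CC$. Reducing $\om^2$ to
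values of the Green function at cusps is an idea of Abbes and Ullmo~\cite{AU}, and the use
of a Belyi map in this context is due to K\"uhn~\cite{Ku}. On $F_N$ the reduction is very
short, because the tangent line at a cusp meets the curve nowhere else; only two vertical
divisors occur. Apart from the foundations of Arakelov theory, Part~II uses classical
facts about the gamma and beta functions. A final paragraph, on which nothing else
depends, shows that $\kappa=2$ is optimal.

The paper is arranged as follows. Section~\ref{sec:prelims} recalls the resolution of
$uv=t^e$. The model is built locally in Section~\ref{sec:local} and globally in
Section~\ref{sec:global}. Section~\ref{sec:arakelov} collects the tools for Part~II,
Section~\ref{sec:comps} contains the formula for $\om^2$, and Section~\ref{sec:bounds}
derives the bounds from it.

\section*{\large Part~I: The minimal regular model}

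\section{Preliminaries}\label{sec:prelims}
\subsection{Blow-ups}
We use the following facts from~\cite[\S8.1]{Liu}. A blow-up is projective, commutes with
flat base change, and is an isomorphism where the ideal is invertible. The blow-up of a
regular scheme along a regular subscheme $V(u,t)$ of codimension two is regular. It has two
charts, $t=ut'$ and $u=tu'$, and its exceptional divisor is a $\PP^1$-bundle. The induced
blow-up of an integral hypersurface is its strict transform, whose equation is found by
dividing out the largest possible power of $u$, respectively $t$.

We shall also blow up a surface along a reduced curve whose ideal is invertible at its
generic points. The \emph{transform} of that curve is then the closure of these points in
the blow-up. A \emph{chain} is a sequence of curves in which consecutive members meet
transversally in one point and there are no other intersections. The next lemma is the
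well-known resolution of a singularity of type $A_{e-1}$.

\begin{lemma}\label{lem:A}
Let $A$ be a regular local ring with regular parameters $u,v,t$ and residue field $k$, and
let $e\ge1$. Blow up $\Spec A/(uv-t^e)$ along $V(u,t)$, then along the transform of this
curve, and so on, $e-1$ times in all. The result is regular and contains a chain
$D_0,\dots,D_e$ such that
\[
  \dv(t)=\sum_{j=0}^eD_j,\qquad \dv(u)=\sum_{j=0}^e jD_j .
\]
Here $D_0$ and $D_e$ are the transforms of $V(v,t)$ and $V(u,t)$, and $D_1,\dots,D_{e-1}$
are copies of $\PP^1_k$ above the closed point.
\end{lemma}
\begin{proof}
If $e=1$, the ring is regular with parameters $u,v$, and $t=uv$. Let $e\ge2$. The first
blow-up changes nothing away from the closed point, and its charts are
\[
  t=ut',\quad v=u^{e-1}t'^{\,e}\qquad\text{and}\qquad u=tu',\quad u'v=t^{e-1}.
\]
The fiber above the closed point is $D_1\cong\PP^1_k$. In the first chart its ideal is
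$(u,v,t)=(u)$. So this chart is regular along $D_1$, and there $\dv(u)=D_1$ meets
$\dv(t')=D_0$ transversally. The only other point of $D_1$ is $u'=0$. At that point
$u',v,t$ are regular parameters of the ambient scheme, $D_1=V(v,t)$ and $D_e=V(u',t)$.
Apply induction there and use $\dv(u)=\dv(t)+\dv(u')$.
\end{proof}

\subsection{Intersection theory on regular models}\label{sec:int}
Let $\calX$ be a regular projective model of a curve of genus at least two over a Dedekind
ring, and let $\calK$ be a canonical divisor. A component $D$ of a closed fiber has
intersection number zero with the whole fiber. If the residue field is algebraically
closed, then $(\calK\cdot D)=2p_a(D)-2-D^2$. Finally, $\calX$ is minimal if
$(\calK\cdot D)\ge0$ for every vertical prime divisor $D$. See~\cite[\S\S9.1, 9.3]{Liu}.

\section{The minimal regular model at a prime dividing $N$}\label{sec:local}
Write $N=pm$ with $p$ prime, so that $p,m\ge3$ and $p\nmid m$. Let $R$ be the strict
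Henselization of $\ZZ[\zeta_N]$ at a prime $\frakp$ above $p$, with uniformizer $\pi$ and
residue field $k=\overline{\FF}_p$. Then $p=\varepsilon\pi^{p-1}$ with
$\varepsilon\in R^\ast$. Let $\calX\subset\PP^2_R$ be defined by the Fermat equation. Its
reduced special fiber is the smooth curve
\[
  C: X^m+Y^m=Z^m\quad\text{in }\PP^2_k .
\]
We put $x=X/Z$, $y=Y/Z$ and $f=x^m+y^m-1$.

\subsection{The polynomial $\psi$}
Let $\psi(a)=(a^p+(1-a)^p-1)/p\in\ZZ[a]$. Expanding $y^N=((1-x^m)+f)^p$ gives
\begin{equation}\label{eq:expand}
  x^N+y^N-1=f^p+p\bigl(\psi(x^m)+fr\bigr),
\end{equation}
where $r\in\ZZ[x,y]$ satisfies $r\equiv y^{m(p-1)}\bmod f$. The following lemma and its
proof go back to McCallum~\cite{Mc}; compare~\cite[\S3.1]{CM}.

\begin{lemma}\label{lem:psi}
Over $k$, the polynomial $\psi(x^m)$ has degree $m(p-1)$. The root $0$ has multiplicity
$m$, the $m$-th roots of unity are simple roots, and all other roots have multiplicity at
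most two.
\end{lemma}
\begin{proof}
The polynomial $\psi$ is monic of degree $p-1$ and vanishes at $0$ and $1$. Over $k$ its
derivative $a^{p-1}-(1-a)^{p-1}$ has degree $p-2$ and vanishes on $\FF_p\setminus\{0,1\}$.
So these are all the roots of $\psi'$, and they are simple. Hence $0$ and $1$ are simple
roots of $\psi$, and no root has multiplicity above two. Now use that $x\mapsto x^m$ is
\'etale away from $0$.
\end{proof}

Let $\varrho$ be the number of double roots of $\psi(x^m)$ in $k$. For $P\in C(k)$ we set
$e(P)=m$ if $XYZ$ vanishes at $P$. Otherwise we let $e(P)$ be the order of vanishing of
$\psi(x^m)$ at $x(P)$. Above each $x_0\in k$ with $x_0^m\ne1$ there are $m$ points of $C$.
So $e(P)$ takes the values $m$, $2$, $1$ at exactly
\begin{equation}\label{eq:count}
  3m,\qquad m\varrho,\qquad m^2(p-3)-2m\varrho
\end{equation}
points, respectively, and is zero elsewhere. In particular $\sum_Pe(P)=m^2p$.

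\subsection{The blow-up of $\calX$ along $C$}
\begin{prop}\label{prop:blow}
Let $\calY$ be the blow-up of $\calX$ along $C$.
\begin{enumerate}
\item The special fiber of $\calY$ is $pF+\sum_{e(P)>0}e(P)L_P$, where $F$ maps
isomorphically to $C$ and $L_P\cong\PP^1_k$ is the fiber above $P$. The scheme $\calY$ is
regular along $F$, and each $L_P$ meets $F$ transversally in one point.
\item Let $e=e(P)>0$. There is a function $t$ near $P$ with the following property. At $p$
points of $L_P\setminus F$ the local ring of $\calY$ is $A/(\pi v-t^e)$, where $A$ is
regular with parameters $\pi,v,t$, and $L_P=V(\pi,t)$. At all other points of $L_P$ the
scheme $\calY$ is regular and $t$ is a local equation of $L_P$. For $P=(0:1:1)$ we may
take $t=x$.
\end{enumerate}
\end{prop}
\begin{proof}
In the blow-up of $\PP^2_R$ along $C$, the strict transform of $\PP^2_k$ meets the
exceptional $\PP^1$-bundle over $C$ in a section $F$. Fix $P\in C(k)$ and put $e=e(P)$.
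Permutations of $X,Y,-Z$ preserve $\calX$ and $C$. They carry a point on a coordinate line
to one with $X=0$, so we may assume $YZ\ne0$ at $P$.

Lift $x(P)$ to $\xi\in R$, with $\xi=0$ if $x(P)=0$, and put $t=x-\xi$. As
$\partial f/\partial y$ is a unit at $P$, the functions $\pi,f,t$ are regular parameters
of $\PP^2_R$ at $P$. Write $\varepsilon\psi(x^m)=t^eh+\pi b$ with $h,b\in R[x]$, and put
$c=\varepsilon r$. Then $h$ and $c$ are units at $P$, and by~\eqref{eq:expand} the
equation of $\calX$ is
\[
  f^p+\pi^{p-1}(t^eh+\pi b+fc)=0 .
\]
In the charts $\pi=fz$ and $f=\pi w$ the equation of $\calY$ is therefore
\begin{align}
  f\,(1+cz^{p-1}+bz^p)+z^{p-1}t^eh&=0,\label{eq:chart1}\\
  \pi\,(w^p+cw+b)+t^eh&=0,\label{eq:chart2}
\end{align}
respectively. The line above $P$ has coordinate $w=1/z$ and meets $F=V(f,z)$ at $z=0$. It
lies in $\calY$ if $e>0$, and meets $\calY$ only at $z=0$ if $e=0$.

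At $z=0$ the ambient scheme has regular parameters $f,z,t$, and~\eqref{eq:chart1} says
that $f$ is a unit times $z^{p-1}t^e$. Hence $\calY$ is regular there with parameters
$z,t$, and $\pi$ is a unit times $z^pt^e$. This proves~(1), and also~(2) at this point.

Now let $e>0$ and put $v=-(w^p+cw+b)/h$, so that~\eqref{eq:chart2} reads $\pi v=t^e$. In
the ambient chart $L_P=V(\pi,t)$. The restriction of $v$ to this line is a polynomial in
$w$ of degree $p$ whose derivative is the nonzero constant $-c(P)/h(P)$. So it has $p$
simple zeros, and at each of them $\pi,v,t$ are regular parameters. At the other points
$v$ is a unit, so $t$ alone defines the regular curve $L_P$ in $\calY$, and $\calY$ is
regular.
\end{proof}

\subsection{The configuration of the special fiber}
Blow up $\calY$ along the union of the lines $L_P$, then along its transform, and so on,
$m-1$ times. These blow-ups have no effect where the scheme is already regular. Call the
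result $\frakF^{min}_{N,\frakp}$.

\begin{thm}\label{thm:local}
The scheme $\frakF^{min}_{N,\frakp}$ is the minimal regular model of $F_N$ over $R$. Its
special fiber consists of $F\cong C$, of one line $L_P$ meeting $F$ for every $P$ with
$e=e(P)>0$, and of $p$ chains $D_{e-1},\dots,D_1$ attached to each $L_P$ through
$D_{e-1}$. The dual graph is the tree just described, and all intersections are
transversal. The components are smooth, with the following invariants.
\begin{center}
\small\renewcommand{\arraystretch}{1.25}
\begin{tabular}{l|c|c|c|c|c}
 & Name in~\cite{CM} & Number & Mult. & Genus & Self-int.\\ \hline
$F$ & $F_m$ & $1$ & $p$ & $\binom{m-1}{2}$ & $-m^2$\\
$L_P$, $e=m$ & $L_{XYZ}$ & $3m$ & $m$ & $0$ & $-p$\\
$D_j$, $e=m$ & $L_j$ & $3mp$ for each $j$ & $j$ & $0$ & $-2$\\
$L_P$, $e=2$ & $L_\gamma$ & $m\varrho$ & $2$ & $0$ & $-p$\\
$D_1$, $e=2$ & $L_{\gamma,j}$ & $pm\varrho$ & $1$ & $0$ & $-2$\\
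$L_P$, $e=1$ & $L_\delta$ & $m^2(p-3)-2m\varrho$ & $1$ & $0$ & $-p$
\end{tabular}
\end{center}
\end{thm}
\begin{proof}
Proposition~\ref{prop:blow}, Lemma~\ref{lem:A} with $u=\pi$, and~\eqref{eq:count} give
everything except the last column and minimality. Intersecting each component with the
special fiber yields
\[
  pF^2+m^2p=0,\qquad eL_P^2+p+p(e-1)=0,\qquad jD_j^2+(j-1)+(j+1)=0,
\]
which is the last column. By adjunction,
\begin{equation}\label{eq:K}
  (\calK\cdot F)=2m^2-3m,\qquad(\calK\cdot L_P)=p-2,\qquad(\calK\cdot D_j)=0 .
\end{equation}
These numbers are nonnegative, so the model is minimal.
\end{proof}

\section{The minimal regular model over $\ZZ[\zeta_N]$}\label{sec:global}
Let $\frakF^0_N\subset\PP^2_{\ZZ[\zeta_N]}$ be the plane model. Blow up its reduced fibers
above the primes dividing $N$. In the new model, blow up the reduced union of the curves
that map to points of $\frakF_N^0$, then its transform, and so on, $N$ times.

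\begin{coro}\label{coro:global}
The resulting scheme is the minimal regular model $\fnm$ of $F_N$ over $\ZZ[\zeta_N]$. It
is smooth above the primes not dividing $N$. For $\frakp\mid N$ its base change to $R$ is
$\frakF^{min}_{N,\frakp}$, so Theorem~\ref{thm:local} describes its geometric fiber above
$\frakp$.
\end{coro}
\begin{proof}
Away from $N$ the plane model is smooth and is left unchanged. Base change to $R$ is a
limit of \'etale base changes, so it preserves reduced subschemes and commutes with the
construction. Regularity descends under faithfully flat maps. The model is minimal
by~\eqref{eq:K} and \S\ref{sec:int}, and so is each of its localizations.
\end{proof}

\section*{\large Part~II: The arithmetic self-intersection of the dualizing sheaf}

\section{Arakelov intersections and logarithmic energy}\label{sec:arakelov}
\subsection{Arakelov intersection theory}\label{sec:ar}
We recall what we need from~\cite{Ar,Fa}. A compact Riemann surface of genus $g\ge1$
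carries the probability measure $\mu=\frac{i}{2g}\sum_j\eta_j\wedge\overline{\eta}_j$,
where the $\eta_j$ form an orthonormal basis of the holomorphic differentials. The Green
function $\gr(P,Q)$, which is $\log G(P,Q)$ in~\cite{Fa}, is symmetric and has integral
zero against $\mu$ in each variable. Extended linearly to divisors, it satisfies
\begin{equation}\label{eq:green}
  \log|\phi(Q)|=\gr(\dv\phi,Q)+\int\log|\phi|\,\mu
\end{equation}
for every meromorphic function $\phi\ne0$. Both $\mu$ and $\gr$ are invariant under
automorphisms.

Consider a regular model over the integers of a number field $K$. An Arakelov divisor is a
divisor plus a real combination of fibers at infinity, one for each embedding
$\sigma:K\to\CC$. Arakelov's symmetric bilinear pairing has the following properties.
\begin{enumerate}
\item[(A1)] If the divisors $D$ and $E$ have no common horizontal component, then
\[
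  \langle D,E\rangle=\sum_\frakp(D\cdot E)_\frakp\log\Nm(\frakp)-\sum_\sigma\gr_\sigma(D,E).
\]
The fibers at infinity are orthogonal to each other and to all vertical divisors.
\item[(A2)] If $\phi$ is a rational function with $\int\log|\phi|\,\mu_\sigma=0$ for all
$\sigma$, then $\dv(\phi)$ is orthogonal to every Arakelov divisor.
\item[(A3)] The dualizing sheaf with the Arakelov metric is represented by an Arakelov
divisor $\om$ with finite part $\calK$, and
$\langle\om,S\rangle=-\langle S,S\rangle$ for every section $S$.
\end{enumerate}
By definition $\om^2=\langle\om,\om\rangle$. The numbers $(D\cdot E)_\frakp$ may be
computed over the strict Henselization at $\frakp$.

\subsection{Logarithmic energy}\label{sec:energy}
For a finite real measure $\rho$ on $\CC$ put
\[
  I(\rho)=\iint\log|s-t|\,d\rho(s)\,d\rho(t),
\]
provided that the integral converges absolutely. We need the classical fact that
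\begin{equation}\label{eq:neg}
  I(\rho)\le0\qquad\text{if $\rho$ has total mass zero.}
\end{equation}
To see this, insert $2\log|s-t|=\int_0^\infty(e^{-r}-e^{-r|s-t|^2})\,dr/r$. The integrand
has constant sign in $r$, so Fubini's theorem applies. The term $e^{-r}$ contributes
nothing, and $e^{-r|s-t|^2}$ is a positive definite kernel.

Let $\alpha,\beta,\gamma>0$ with $\alpha+\beta+\gamma=1$, and write
$\Gt(a)=\Gamma(a)/\Gamma(1-a)$. The complex analogue of Euler's beta integral (the
one-variable case of~\cite{Ao}) is
\begin{equation}\label{eq:beta}
  B(\alpha,\beta):=\int_\CC|t|^{2\alpha-2}|1-t|^{2\beta-2}\,d^2t
  =\pi\,\Gt(\alpha)\Gt(\beta)\Gt(\gamma),
\end{equation}
where $d^2t$ is Lebesgue measure and $\pi$ now has its usual meaning. Let
$\nu_{\alpha,\beta}$ be the probability measure with density
$|t|^{2\alpha-2}|1-t|^{2\beta-2}/B(\alpha,\beta)$, and let $\lambda$ be the uniform
probability measure on the unit circle. These densities are locally $L^q$ for some $q>1$
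and are $O(|t|^{-2-2\gamma})$ at infinity. Hence $I$ is defined on all linear combinations
of $\lambda$ and the $\nu_{\alpha,\beta}$.

\section{Computations with a single cusp}\label{sec:comps}
Let $S$ be the section of $\fnm$ given by the cusp $(0:1:1)$, and let $H$ be the pullback
of the line $Z=0$. On the line $Y=Z$ the Fermat equation becomes $X^N=0$. So the pullback
of this line is $NS+V$ with $V$ vertical, and
\begin{equation}\label{eq:tangent}
  \dv(y-1)=NS+V-H .
\end{equation}
Both $S$ and $V$ map into the section $(0:1:1)$ of the plane model. Hence they are
disjoint from $H$, and $V$ lies above the primes dividing $N$. Our second vertical divisor
is
\[
  W=\sum_{p\mid N}\sum_{\frakp\mid p}(p-2)F_\frakp ,
\]
where $F_\frakp$ is the component above $\frakp$ that becomes $F$ in
Theorem~\ref{thm:local}.

\subsection{Intersections at the finite places}
\begin{lemma}\label{lem:finite}
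The divisor $\calK-(N-3)H-W$ has intersection number zero with every vertical divisor. If
$N=pm$ and $\frakp\mid p$, then
\[
  (W\cdot W)_\frakp=-(N-2m)^2,\qquad(W\cdot V)_\frakp=N-2m,\qquad(S\cdot V)_\frakp=N-p+1 .
\]
\end{lemma}
\begin{proof}
For smooth fibers the first claim is the equality $2g-2=N(N-3)$. So let $\frakp\mid p$ and
work over $R$. We have $(H\cdot F)=m$, while $H$ has degree zero on the other components.
Thus $(N-3)H+W$ has degrees $(N-3)m-(p-2)m^2=2m^2-3m$, $p-2$ and $0$ on $F$, $L_P$ and
$D_j$, in agreement with~\eqref{eq:K}. The value of $(W\cdot W)_\frakp$ follows from
$F^2=-m^2$ and $(p-2)m=N-2m$.

The section $S$ is a horizontal component of $\dv(x)$ and meets the special fiber in a
point $Q$ above $(0:1:1)$. By Proposition~\ref{prop:blow}(2) and Lemma~\ref{lem:A} with
$t=x$, it is one of the curves $D_0$. So $S$ misses $F$, and near $Q$ we have
$\dv(x)=S+D_1$ with $(S\cdot D_1)=1$. Now~\eqref{eq:tangent} gives
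$(F\cdot V)=(F\cdot H)=m$, whence $(W\cdot V)_\frakp=N-2m$.

Finally, $x^N=(1-y)q$ with $q=1+y+\dots+y^{N-1}$. Taking divisors near $Q$ and cancelling
$NS$, we get $ND_1=V+\dv(q)$. The restriction of $q$ to $S$ is $N$, which has valuation
$p-1$. Intersecting with $S$ gives $N=(S\cdot V)_\frakp+p-1$.
\end{proof}

\subsection{Intersections at the infinite places}
The curve $F_N$ and the generic fibers of $S$ and $H$ are defined over $\QQ$. All
$\varphi(N)$ embeddings therefore contribute the same amount. The Belyi map
$\tau=x^N:F_N(\CC)\to\PP^1(\CC)$ is the quotient by the group $G$ of automorphisms
$(x,y)\mapsto(\zeta x,\zeta'y)$ with $\zeta^N=\zeta'^N=1$. Put $\nu=\tau_\ast\mu$.

Consider the $g$ triples $(\alpha,\beta,\gamma)$ of positive elements of $\frac1N\ZZ$ with
sum $1$. We write $\av$ for the average over these triples.

\begin{lemma}\label{lem:infinite}
We have
\begin{enumerate}
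\item $\nu=\av\nu_{\alpha,\beta}$;
\item $\int\log|x|\,\mu=\int\log|y-1|\,\mu=0$;
\item $N\gr(H,S)=I(\nu)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The forms $x^{a-1}y^{b-N}dx$ with $a,b\ge1$ and $a+b<N$ are the usual basis of the
holomorphic differentials on a smooth plane curve. They belong to distinct characters of
$G$ and are therefore orthogonal. It remains to note that
$x^{a-1}y^{b-N}dx=\frac1N\tau^{a/N-1}(1-\tau)^{b/N-1}d\tau$.

(2) The automorphism $(X:Y:Z)\mapsto(Z:-Y:X)$ takes $x$ to $1/x$, so the first integral
vanishes. The group $G$ permutes the $N$ functions $\zeta y-1$ transitively and their
product is $-x^N$, so the second one vanishes as well.

(3) If $\tau(P)\ne\infty$, then $\tau-\tau(P)$ has divisor $\sum_{\theta\in G}\theta P-NH$.
By~\eqref{eq:green}, the expression
\[
  \log|\tau(P)-\tau(Q)|-\sum_{\theta\in G}\gr(\theta P,Q)+N\gr(H,P)+N\gr(H,Q)
\]
does not depend on $Q$. It is symmetric in $P$ and $Q$, hence constant. Integrating over
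both variables shows that the constant is $I(\nu)$. Setting $P=S$, integrating over $Q$
and using~(2) shows that it is $N\gr(H,S)$.
\end{proof}

\subsection{A formula for $\om^2$}
\begin{thm}\label{thm:formula}
We have
\[
  \frac{\om^2}{\varphi(N)}=\frac{(N-1)(N-2)(N-3)}{N}\,I(\nu)
  +\sum_{p\mid N}c_p\,\frac{\log p}{p-1},
\]
where, with $m=N/p$,
\[
  c_p=3N(N-3)-2p(N-3)-4m(m-3)-(N+6).
\]
Moreover $0<c_p<3(2g-2)$.
\end{thm}
\begin{proof}
By~\eqref{eq:tangent}, Lemma~\ref{lem:infinite}(2) and (A2), we may replace $H$ by $NS+V$
in any pairing. Put $J=\varphi(N)I(\nu)$. Since $H$ is disjoint from $S$ and $V$,
Lemma~\ref{lem:infinite}(3) gives
\[
  \langle H,S\rangle=-J/N,\qquad\langle H,H\rangle=\langle H,NS+V\rangle=-J .
\]
Lemma~\ref{lem:finite} shows that $\langle\om,V\rangle=\langle W,V\rangle$. So by (A3),
\[
  \langle\om,H\rangle=-\langle NS,S\rangle+\langle\om,V\rangle
  =J/N+\langle S,V\rangle+\langle W,V\rangle .
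\]
The divisor $(N-3)H$ is canonical on the generic fiber. Hence $\om-(N-3)H-W$ can be
represented by a combination of vertical divisors and fibers at infinity. By
Lemma~\ref{lem:finite} it is orthogonal to $W$ and to itself. Therefore $\om-(N-3)H$ and
$W$ have the same self-intersection, and
\begin{align*}
  \om^2&=2(N-3)\langle\om,H\rangle-(N-3)^2\langle H,H\rangle+\langle W,W\rangle\\
  &=\frac{(N-1)(N-2)(N-3)}{N}\,J+2(N-3)\langle S+W,V\rangle+\langle W,W\rangle .
\end{align*}
By Lemma~\ref{lem:finite}, the coefficient of $\log\Nm(\frakp)$ in the last two terms is
\[
  2(N-3)(2N-p-2m+1)-(N-2m)^2=c_p ,
\]
and $\sum_{\frakp\mid p}\log\Nm(\frakp)=\varphi(N)\log p/(p-1)$. This proves the formula.
Since $3\le p,m\le N/3$, each of the three terms subtracted in the definition of $c_p$
lies in $[0,N(N-3))$, and the first is positive.
\end{proof}

\section{Upper and lower bounds for $\om^2$}\label{sec:bounds}
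It remains to estimate $I(\nu)$. We apply~\eqref{eq:neg} twice, comparing $\nu$ first with
$\lambda$ and then with the $\nu_{\alpha,\beta}$.

\subsection{The upper bound}
Write $\log^+=\max(\log,0)$. Since $\int\log|s-t|\,d\lambda(s)=\log^+|t|$, we have
\begin{equation}\label{eq:circle}
  I(\rho)=2\int\log^+|t|\,d\rho+I(\rho-\lambda)
\end{equation}
for $\rho=\nu$ and for $\rho=\nu_{\alpha,\beta}$.

\begin{lemma}\label{lem:tail}
We have $2\int\log^+|1/t|\,d\nu_{\alpha,\beta}\le1/\alpha$.
\end{lemma}
\begin{proof}
The function $|1-t|^{2\beta-2}$ is subharmonic in the unit disc, so its mean over the
circle $|t|=r$ increases with $r<1$. The substitution $t\mapsto rt$ then shows that
$\nu_{\alpha,\beta}(|t|<r)\le r^{2\alpha}\nu_{\alpha,\beta}(|t|<1)\le r^{2\alpha}$.
Integrate this over $(0,1)$ against $dr/r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
By Lemma~\ref{lem:infinite}(2), the functions $\log^+|t|$ and $\log^+|1/t|$ have the same
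integral against $\nu$. So~\eqref{eq:neg}, \eqref{eq:circle} and Lemma~\ref{lem:tail} give
$I(\nu)\le\av(1/\alpha)$. The value $\alpha=a/N$ occurs in $N-1-a$ triples, and hence
\begin{equation}\label{eq:Iupper}
  I(\nu)\le\frac Ng\sum_{a=1}^{N-1}\frac{N-1-a}{a}
  =\frac{2N}{N-2}\sum_{a=2}^{N-1}\frac1a\le\frac{2N}{N-2}\log N .
\end{equation}
The first term in Theorem~\ref{thm:formula} is thus less than $2(2g-2)\log N$, and the
stated inequality follows.

Finally, $\sum_{p\mid N}\log p/(p-1)\le\log\log N+O(1)$. Indeed, Mertens' estimate gives
this bound for the primes $p\le\log N$, and the others contribute at most
$2\sum_{p\mid N}\log p/\log N=2$.
\end{proof}

\subsection{The lower bound}
Let $\Psi=\Gamma'/\Gamma$ and $\ell(a)=2\Psi(1)-\Psi(a)-\Psi(1-a)$, so that
$\Gt'/\Gt=2\Psi(1)-\ell$. The next lemma comes from differentiating the two-variable
complex Selberg integral of Dotsenko and Fateev~\cite{DF} and Aomoto~\cite{Ao}. We include
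the evaluation of that integral, using Anderson's method~\cite{An}; see~\cite{FZ} for
other local fields.

\begin{lemma}\label{lem:selberg}
We have $4I(\nu_{\alpha,\beta})=3\ell(\gamma)-\ell(\alpha)-\ell(\beta)$.
\end{lemma}
\begin{proof}
For $0<\delta<\gamma/2$ put
$M(\delta)=\iint|s-t|^{4\delta}\,d\nu_{\alpha,\beta}(s)\,d\nu_{\alpha,\beta}(t)$. We
integrate the nonnegative function
\[
  |st|^{2\alpha-2}\,|(1-s)(1-t)|^{2\beta-2}\,|(z-s)(z-t)|^{2\delta-2}\,|s-t|^2
\]
over $\CC^3$ in two ways. Integrating over $z$ first gives
$B(\delta,\delta)B(\alpha,\beta)^2M(\delta)$.

Alternatively, fix $z$ and substitute $u=st/z$ and $v=(1-s)(1-t)/(1-z)$. This map has
degree two and complex Jacobian $(s-t)/(z(1-z))$, and $(z-s)(z-t)=z(z-1)(1-u-v)$. The
integral splits as
\[
  2B(\alpha+\delta,\beta+\delta)
  \iint|u|^{2\alpha-2}|v|^{2\beta-2}|1-u-v|^{2\delta-2}\,d^2u\,d^2v .
\]
Putting $(u,v)=(rw,r(1-w))$ with $r,w\in\CC$ turns the double integral into
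$B(\alpha,\beta)B(\alpha+\beta,\delta)$. By~\eqref{eq:beta} and $\Gt(a)\Gt(1-a)=1$, we
conclude that
\[
  M(\delta)=\frac{2\Gt(2\delta)}{\Gt(\delta)}\cdot
  \frac{\Gt(\alpha+\delta)\Gt(\beta+\delta)\Gt(\gamma-\delta)\Gt(\gamma-2\delta)}
       {\Gt(\alpha)\Gt(\beta)\Gt(\gamma)^2}.
\]
The first factor is $1+2\Psi(1)\delta+O(\delta^2)$, because
$a\Gt(a)=\Gamma(1+a)/\Gamma(1-a)$. Hence $(M(\delta)-1)/\delta$ tends to
$3\ell(\gamma)-\ell(\alpha)-\ell(\beta)$ as $\delta\to0$. By monotone convergence it also
tends to $4I(\nu_{\alpha,\beta})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Since $\nu=\av\nu_{\alpha,\beta}$, inequality~\eqref{eq:neg} gives
\[
  \av I(\nu_{\alpha,\beta})-I(\nu)=\av I(\nu_{\alpha,\beta}-\nu)\le0 .
\]
The set of triples is symmetric, so Lemma~\ref{lem:selberg} yields
$I(\nu)\ge\frac14\av\ell(\alpha)$. We have $\ell(a/N)=\ell(1-a/N)$, and the values
$\alpha=a/N$ and $\alpha=1-a/N$ together occur in $N-2$ triples. Gauss's multiplication
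formula gives $\sum_{a=1}^N\Psi(a/N)=N\Psi(1)-N\log N$, and so
\begin{equation}\label{eq:gauss}
  \av\ell(\alpha)=\frac1{N-1}\sum_{a=1}^{N-1}\ell(a/N)=\frac{2N\log N}{N-1}.
\end{equation}
Thus $I(\nu)\ge N\log N/(2(N-1))$. Insert this in Theorem~\ref{thm:formula} and use
$c_p>0$.
\end{proof}

\begin{rem}
We also recover the finer statements from which~\eqref{eq:CM} is deduced in~\cite{CM}. The
number $c_p$ is exactly the numerator in~\cite[Theorem~7.7]{CM}, so that theorem holds
with $\kappa_1=2$ and any $\kappa_2>0$. The lower bound in~\cite[Theorem~7.10]{CM} is less
than $3\varphi(N)\log N$, so it follows from Theorem~\ref{thm:lower}.
\end{rem}

\subsection{Sharpness of the upper bound}
\begin{prop}
We have $I(\nu)=2\log N+O(1)$, and therefore
\[
  \om^2=(2g-2)\varphi(N)\bigl(2\log N+O(\log\log N)\bigr).
\]
\end{prop}
\begin{proof}
In view of~\eqref{eq:Iupper} and Theorem~\ref{thm:formula}, it suffices to bound the two
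terms of~\eqref{eq:circle} from below. As $\Psi$ is increasing and
$\Psi(a+1)=\Psi(a)+1/a$, we have $0<\ell(a)<1/a+1/(1-a)$ for $0<a<1$. Since
$\sum_{a<N}(N/a)^{1/2}\le2N$, the averages of $\gamma^{-1/2}$, $\ell(\alpha)^{1/2}$ and
$(\ell(\alpha)\ell(\gamma))^{1/2}$ are all $O(1)$.

Differentiating the logarithm of~\eqref{eq:beta} in $\alpha$, with $\beta$ fixed, gives
$2\int\log|t|\,d\nu_{\alpha,\beta}=\ell(\gamma)-\ell(\alpha)$. Hence
\[
  2\int\log^+|t|\,d\nu_{\alpha,\beta}\ge\max\bigl(\ell(\gamma)-\ell(\alpha),0\bigr)
  \ge\ell(\gamma)-(\ell(\alpha)\ell(\gamma))^{1/2},
\]
and~\eqref{eq:gauss} shows that $2\int\log^+|t|\,d\nu\ge2\log N-O(1)$.

By~\eqref{eq:neg}, $\|\rho\|=(-I(\rho))^{1/2}$ is a seminorm on our measures of mass zero.
The map $t\mapsto1/t$ carries $\nu_{\alpha,\beta}$ to $\nu_{\gamma,\beta}$.
So~\eqref{eq:circle} and Lemmas~\ref{lem:tail} and~\ref{lem:selberg} give
\[
  \|\nu_{\alpha,\beta}-\lambda\|^2\le1/\gamma+(\ell(\alpha)+\ell(\beta))/4 .
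\]
Therefore $\|\nu-\lambda\|\le\av\|\nu_{\alpha,\beta}-\lambda\|=O(1)$.
\end{proof}

\end{document}
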